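\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\lk}{lk}

\title[Divergence and thickness in right-angled Coxeter groups]{A short proof of the characterization of divergence and thickness in right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levcovitz proved that, for a right-angled Coxeter group, hypergraph index $k$, divergence $r^{k+1}$ and strong thickness of order $k$ are equivalent. We give a short, elementary proof of the lower bound on divergence on which this theorem rests. In place of disk diagrams, it uses the Cartier--Foata normal form and the pigeonhole principle. The same estimate shows that an infinite right-angled Coxeter group of infinite hypergraph index has at least exponential divergence.
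\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$. The right-angled Coxeter group (RACG) defined by $\Gamma$ is
\[ W_\Gamma=\langle\, V \mid s^2=1 \text{ for } s\in V,\quad st=ts \text{ for } s,t \text{ adjacent in } \Gamma \,\rangle. \]
This article gives a new proof of Levcovitz's theorem that two quasi-isometry invariants of $W_\Gamma$, its divergence and its order of strong thickness, can be read off from $\Gamma$.

The divergence of a bi-infinite geodesic $\gamma$ records the length of a shortest path from $\gamma(-r)$ to $\gamma(r)$ that keeps distance at least $r$ from $\gamma(0)$. The divergence of a group records the worst case of such detours in its Cayley graph. The order of strong thickness is, roughly, the number of rounds needed to assemble the group from pieces of linear divergence, when each round glues pieces along unbounded sets. The hypergraph index is a finite model of this process: one starts from certain joins in $\Gamma$, repeatedly merges sets that share two non-adjacent vertices, and counts the rounds needed to obtain all of $V$.

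\begin{introtheorem}[Levcovitz \cite{Lev22}]\label{thm:A}
For every finite simplicial graph $\Gamma$ and every integer $k\ge 0$, these conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ has hypergraph index $k$.
\item $W_\Gamma$ has divergence $r^{k+1}$, and so does some periodic geodesic in its Cayley graph.
\item $W_\Gamma$ is strongly thick of order $k$.
\end{enumerate}
\end{introtheorem}

We also recover the resulting list of divergence functions, without passing through relative hyperbolicity.

\begin{introcorollary}[\cite{Lev22}]\label{cor:B}
Every infinite RACG has polynomial, exponential or infinite divergence.
\end{introcorollary}
\begin{proof}
Theorem~\ref{thm:A} covers finite hypergraph index, and a group with more than one end has infinite divergence. In the remaining case the divergence is at least exponential by Proposition~\ref{prop:infinite}. It is at most exponential for every one-ended finitely presented group \cite{Sis}.
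\end{proof}

We briefly recall the history. Gersten found CAT(0) groups of quadratic divergence \cite{Ger94}, and all polynomial degrees were realized by Macura \cite{Mac13} and by Behrstock--Dru\c{t}u \cite{BD14}. Dani--Thomas realized all degrees among RACGs \cite{DT15}. Thickness is due to Behrstock--Dru\c{t}u--Mosher \cite{BDM09}, and its strong form to Behrstock--Dru\c{t}u \cite{BD14}. The cases $k=0,1$ of Theorem~\ref{thm:A} come from \cite{DT15,BHS17,Lev18}. The general statement was conjectured in \cite{Lev19}, where the hypergraph index was introduced.

Two upper bounds predate \cite{Lev22}: hypergraph index $k$ implies strong thickness of order at most $k$ \cite{Lev19}, which in turn implies divergence at most $r^{k+1}$ \cite{BD14}. We quote them, as \cite{Lev22} does. The difficulty in Theorem~\ref{thm:A} is the lower bound contained in the next statement.

\begin{introtheorem}[\cite{Lev22}]\label{thm:C}
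If $\Gamma$ has finite hypergraph index $k$, then some periodic geodesic in the Cayley graph of $W_\Gamma$ has divergence $r^{k+1}$.
\end{introtheorem}

The proof in \cite{Lev22} introduces configurations of dual curves called fences, follows them through surgeries on disk diagrams, and runs a simultaneous induction on two technical propositions. It is the only proof we know of. Later, Chawla--Choi--He--Rafi \cite[Appendix~A]{CCHR} applied the same machinery, and Dani--Naqvi--Soroko--Thomas \cite{DNST} obtained lower bounds for particular families of Coxeter groups that are not right-angled.

Our proof of the lower bound assumes only Tits' solution to the word problem. In Section~\ref{sec:levels} we give every edge of the Cayley graph a \emph{level}, and consider the set of labels that a path uses on edges of level at most $n$. As $n$ grows, this set changes at most $|V|$ times, however long the path is. So if a path is cut into $m$ pieces, then among any $m|V|+1$ levels there is one at which no piece sees a change. In Section~\ref{sec:bounds} we show that, at such a level, the label sets of the pieces are chained together by pairs of non-adjacent vertices. Multiplying the length of a path by $m$ therefore costs only one round in the construction of the hypergraph index. In Section~\ref{sec:main} we deduce Theorems~\ref{thm:C} and~\ref{thm:A}.

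Several ingredients are borrowed. Levels come from the normal form of Cartier--Foata \cite{CF69}, whose geometric counterpart is the normal cube path of Niblo--Reeves \cite{NR98}. Our spokes are a word-theoretic version of those in \cite{Lev22}. The choice of geodesic, and the final summation over its periods, follow \cite{DT15,Lev18,Lev22}. For $m=2$, the induction has the shape of the classical bisection argument for hyperbolic spaces \cite[III.H.1.6]{BH99}. What is new is Lemma~\ref{lem:spoke} and its use, with the pigeonhole choice of level, in Theorem~\ref{thm:bound}.

\section{Preliminaries}\label{sec:prelim}

\emph{This section fixes notation and states the results that we quote.}

\medskip
Throughout, $N=|V|$. Subsets of $V$ are identified with the subgraphs they induce. A \emph{non-edge} is a set of two distinct non-adjacent vertices. For a non-edge $p$, the set of vertices adjacent to both elements of $p$ is denoted $\lk(p)$.

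The Cayley graph $X$ of $W_\Gamma$ has one edge of length $1$ with \emph{label} $s$ between $x$ and $xs$, for each $x\in W_\Gamma$ and $s\in V$. We write $|x|=d(1,x)$. A bi-infinite geodesic is \emph{periodic} if its sequence of labels is periodic.

\subsection{Divergence}
Write $f\preceq g$ if there is $C\ge1$ with $f(r)\le Cg(Cr+C)+Cr+C$ for all $r$, and write $f\asymp g$ if also $g\preceq f$. Divergence functions are considered up to $\asymp$.

Let $0<\delta\le\frac12$ and $\lambda\ge2$. For $x,y,b\in X$, let $\operatorname{div}(x,y,b)\in[0,\infty]$ be the infimal length of a path from $x$ to $y$ that misses the open ball about $b$ of radius $\delta\, d(b,\{x,y\})-\lambda$. The \emph{divergence} of $W_\Gamma$ is
\[ \Div(r)=\sup\{\operatorname{div}(x,y,b) : d(x,y)\le r\}. \]
For one-ended groups, its class is a quasi-isometry invariant and is independent of $\delta$ and $\lambda$ \cite[Corollary~3.12]{DMS10}. For groups with more than one end it is eventually infinite. We fix $\delta=\frac1{60}$ and $\lambda=2$.

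The \emph{divergence of a geodesic} $\gamma\colon\mathbb R\to X$ is the infimal length $\Div^\gamma(r)$ of a path from $\gamma(-r)$ to $\gamma(r)$ that misses the open $r$--ball about $\gamma(0)$. It satisfies
\begin{equation}\label{eq:compare}
2r\le \Div^\gamma(r)\le \Div(2\rho)+2\rho, \qquad\text{where } \rho=60(r+2).
\end{equation}
Indeed, $\delta\rho-\lambda=r$, and a detour from $\gamma(-\rho)$ to $\gamma(\rho)$ can be prolonged along $\gamma$ to one from $\gamma(-r)$ to $\gamma(r)$. In the same way $\Div^\gamma(\lfloor r\rfloor)\le\Div^\gamma(r)+2$. We will always have $\gamma(0)=1$, so for lower bounds it is enough to treat integers $r$ and edge paths. From now on, a \emph{path} is an edge path, possibly of length~$0$.

\subsection{Strongly thick metric spaces}
A space is strongly thick of order $0$ if its asymptotic cones have no cutpoints and its points lie uniformly close to uniform bi-infinite quasi-geodesics. It is strongly thick of order at most $k\ge1$ if it is a tight network of subspaces that are uniformly strongly thick of order at most $k-1$; see \cite[Definitions~4.1 and~4.13]{BD14}. Its \emph{order} is the least such $k$. Strongly thick groups are infinite. Apart from this, thickness enters our argument only through Theorems~\ref{thm:BD} and~\ref{thm:upper}.

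\begin{theorem}[{\cite[Corollary~4.17]{BD14}}]\label{thm:BD}
A finitely generated group that is strongly thick of order at most $k$ satisfies $\Div(r)\preceq r^{k+1}$.
\end{theorem}

\subsection{Right-angled Coxeter groups}
A word in the letters $V$ is \emph{reduced} if no shorter word represents the same element of $W_\Gamma$. A \emph{swap} exchanges two consecutive letters that are adjacent in $\Gamma$.

\begin{theorem}[Tits; see {\cite[Theorem~3.4.2]{Dav08}}]\label{thm:tits}
A word is reduced if and only if no sequence of swaps makes two equal letters consecutive. Any two reduced words for the same element are related by swaps.
\end{theorem}

In particular, two generators fail to commute exactly when they form a non-edge.

\subsection{Hypergraph index}
If $A,B\subset V$ are disjoint and each vertex of $A$ is adjacent to each vertex of $B$, we write $A\star B$ for their union. It is \emph{wide} if $A$ and $B$ both contain a non-edge. It is a \emph{strip} if $A$ is a non-edge and $B$ is a clique, possibly empty.

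We define collections $\Lambda_0,\Lambda_1,\dots$ of subsets of $V$, whose members are called \emph{hyperedges}. The collection $\Lambda_0$ consists of the maximal wide sets and the maximal strips. Given $\Lambda_L$, consider the equivalence relation on it generated by declaring $E$ and $E'$ equivalent when $E\cap E'$ contains a non-edge. The hyperedges of $\Lambda_{L+1}$ are the unions of the equivalence classes, one for each class. The \emph{hypergraph index} of $\Gamma$ is the least $k$ with $V\in\Lambda_k$. It is $\infty$ if there is no such $k$, or if $\Gamma$ contains no wide set.

\begin{theorem}[{\cite[Theorem~B]{Lev19}}]\label{thm:upper}
If $\Gamma$ has finite hypergraph index $k$, then $W_\Gamma$ is strongly thick of order at most $k$.
\end{theorem}

\begin{remark}
We follow the conventions of \cite{Lev22}. In \cite{Lev19}, a strip is left out of $\Lambda_0$ if it lies in a wide set or is a single non-edge. A hyperedge lying in another one has no effect on the next round, and a non-edge lying in no other hyperedge forms a class by itself. So for $L\ge1$ the two versions of $\Lambda_L$ differ only by single non-edges, and the index is the same.
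\end{remark}

Call a subset of $V$ \emph{$L$--small} if it lies in a hyperedge of $\Lambda_L$. Let $U\subset V$ be the union of all non-edges.

\begin{lemma}\label{lem:small}
Let $L\ge0$.
\begin{enumerate}
\item For every non-edge $p$, the set $p\cup\lk(p)$ is $L$--small.
\item If $S_1,\dots,S_m$ are $L$--small and each $S_j\cap S_{j+1}$ contains a non-edge, then $S_1\cup\dots\cup S_m$ is $(L+1)$--small.
\item If $U$ is $L$--small, then $V\in\Lambda_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $p\star\lk(p)$ is a strip or is wide, so it is $0$--small. Every hyperedge lies in a hyperedge of the next round.

(2) Hyperedges of $\Lambda_L$ containing $S_1,\dots,S_m$ respectively are all equivalent.

(3) A vertex outside $U$ is adjacent to all other vertices, so adding it to a wide set or a strip gives a set of the same kind. By maximality it lies in every hyperedge of $\Lambda_0$, and hence in every hyperedge of $\Lambda_L$.
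\end{proof}

\section{Levels in the Cayley graph}\label{sec:levels}

\emph{We sort the letters of a group element into levels and describe how the levels change along a path. The key statement is Lemma~\ref{lem:spoke}.}

\begin{definition}[Levels]
Assign \emph{levels} to the letters of a reduced word from left to right. A letter has level $1$ if it commutes with all earlier letters. Otherwise its level is one more than the largest level of an earlier letter with which it does not commute.

For $x\in W_\Gamma$ and $n\ge1$, let $F_n(x)\subset V$ be the set of generators that occur at level $n$ in a reduced word for $x$. The \emph{height} $h(x)$ is the largest level that occurs, with $h(1)=0$.

Every edge of $X$ joins some $x$ to $xs$ with $|xs|=|x|+1$. The \emph{level} of this edge is the level of the last letter of $ws$, where $w$ is a reduced word for $x$.
\end{definition}

A swap preserves the relative order of any two non-commuting letters, so each letter keeps its level. By Theorem~\ref{thm:tits}, these definitions do not depend on the reduced words chosen.

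For example, if $\Gamma$ is a $4$--cycle then $X$ is the square grid. The vertex $(i,j)$ has height $\max\{|i|,|j|\}$, and for $i\ge1$ the edge from $(i-1,j)$ to $(i,j)$ has level $i$. Thus edges of low level can lie far from the identity.

\begin{definition}[Spoke]
An \emph{$n$--spoke} of $x\in W_\Gamma$ is a non-edge $\{s,t\}$ with $s\in F_n(x)$ and $t\in F_{n+1}(x)$.
\end{definition}

\begin{lemma}\label{lem:levels}
Let $x\in W_\Gamma$.
\begin{enumerate}
\item $|x|\le N\,h(x)$.
\item If $1\le n<h(x)$, then $x$ has an $n$--spoke.
\item Suppose that $x$ and $y$ are joined by an edge of label $s$ and level $n$. Then $F_i(x)=F_i(y)$ for $i\neq n$, and $F_n(x)$ and $F_n(y)$ differ only in $s$. Moreover, $s$ commutes with every element of $F_i(x)\cup F_i(y)$ for all $i\ge n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Between two occurrences of a generator in a reduced word lies a letter that does not commute with it. So each generator occurs at most once at each level.

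(2) A letter of level $i+1\ge2$ fails to commute with some letter of level $i$. Apply this repeatedly, starting from a letter of level $h(x)$.

(3) By symmetry we may assume $|y|=|x|+1$. Appending $s$ to a reduced word for $x$ leaves the levels of the old letters unchanged. The new letter has level $n$, so every letter that does not commute with it has level less than $n$.
\end{proof}

\begin{definition}[Stable level]
For a path $\alpha$ and $n\ge1$, let $T(\alpha,n)\subset V$ be the set of labels of those edges of $\alpha$ that have level at most $n$. The path $\alpha$ is \emph{stable at $n$} if $T(\alpha,n)=T(\alpha,n+1)$.
\end{definition}

Since $T(\alpha,1)\subset T(\alpha,2)\subset\dots\subset V$, every path is stable at all but at most $N$ levels.

\begin{lemma}\label{lem:spoke}
Let $\alpha$ be a path that is stable at $n$, let $T=T(\alpha,n)$, and let $p$ be an $n$--spoke of some vertex $x$ of $\alpha$. Then either
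\begin{enumerate}
\item[(a)] $p\subset T$, or
\item[(b)] $T\subset\lk(p)$, and $p$ is an $n$--spoke of every vertex of $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $p=\{a_n,a_{n+1}\}$ with $a_i\in F_i(x)$. Suppose that (a) fails, and choose $i\in\{n,n+1\}$ with $a_i\notin T$. By stability $T=T(\alpha,i)$, so no edge of $\alpha$ has label $a_i$ and level $i$. By Lemma~\ref{lem:levels}(3), $a_i\in F_i(y)$ for every vertex $y$ of $\alpha$. Each $t\in T$ labels an edge of $\alpha$ of level at most $i$, so the last part of Lemma~\ref{lem:levels}(3) shows that $t$ commutes with $a_i$.

The other element of $p$ does not commute with $a_i$. It therefore also lies outside $T$, and the previous paragraph applies to it as well. Hence $p$ is an $n$--spoke of every vertex of $\alpha$, and every $t\in T$ is distinct from, and commutes with, both elements of $p$. This is (b).
\end{proof}

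\section{Divergence bounds}\label{sec:bounds}

\emph{We show that the low-level labels of a short path far from the identity lie in a single hyperedge.}

\begin{theorem}\label{thm:bound}
Let $L\ge0$ and $m,n\ge1$ be integers. Let $\alpha$ be a path of length at most $m^{L+1}$, all of whose vertices have height at least $n+(L+1)(Nm+1)$. Then $T(\alpha,n)$ is $L$--small.
\end{theorem}
\begin{proof}
We induct on $L$, proving the statement for all $n$ at once. Write $\alpha=\alpha_1\cdots\alpha_m$, where $\alpha_j$ is a path from $x_{j-1}$ to $x_j$ of length at most $m^L$. Each $\alpha_j$ fails to be stable at no more than $N$ levels. So there is a level $i$ with $n\le i\le n+Nm$ at which all of $\alpha_1,\dots,\alpha_m$ are stable. Put $T_j=T(\alpha_j,i)$. Then
\[ T(\alpha,n)\subset T_1\cup\dots\cup T_m, \]
and it suffices to show that this union is $L$--small. Every vertex $x$ of $\alpha$ satisfies
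\begin{equation}\label{eq:height}
h(x)> i+L(Nm+1),
\end{equation}
and so has an $i$--spoke by Lemma~\ref{lem:levels}(2).

Suppose that $L=0$, and let $p$ be an $i$--spoke of $x_0$. Each $T_j$ has at most one element, so it cannot contain $p$. Applying Lemma~\ref{lem:spoke} to $\alpha_1,\dots,\alpha_m$ in turn, we find that $p$ is an $i$--spoke of every $x_j$ and that every $T_j$ lies in $\lk(p)$. The union is $0$--small by Lemma~\ref{lem:small}(1).

Suppose now that $L\ge1$. By \eqref{eq:height} and the induction hypothesis, each $T_j$ is $(L-1)$--small. Choose $i$--spokes $p_0,\dots,p_m$ of $x_0,\dots,x_m$ in order, taking $p_j=p_{j-1}$ whenever $p_{j-1}$ is an $i$--spoke of $x_j$. For $1\le j\le m$ put
\[ S_j=T_j\cup p_j. \]
We apply Lemma~\ref{lem:spoke} to $\alpha_j$ twice.
\begin{itemize}
\item Applied to $p_j$, it gives $S_j=T_j$ or $S_j\subset p_j\cup\lk(p_j)$. In both cases $S_j$ is $(L-1)$--small, in the second by Lemma~\ref{lem:small}(1).
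\item Applied to $p_{j-1}$, it gives $p_{j-1}\subset T_j$ or $p_{j-1}=p_j$. In both cases $p_{j-1}\subset S_j$.
\end{itemize}
Thus $S_j\cap S_{j+1}$ contains the non-edge $p_j$ for $1\le j<m$. By Lemma~\ref{lem:small}(2), the set $S_1\cup\dots\cup S_m$ is $L$--small, and it contains every $T_j$.
\end{proof}

\section{Main theorems}\label{sec:main}

\emph{We apply Theorem~\ref{thm:bound} to the detours of one periodic geodesic, and obtain the statements of the introduction.}

\medskip
Assume for the moment that $\Gamma$ is neither a clique nor wide. Then $U\ne\emptyset$, and the non-edges form a connected graph on $U$: if $A$ were one of several components, then $V=A\star(V\setminus A)$ would be wide. Repeating a closed walk that visits every vertex of this graph, we obtain a sequence $(s_i)_{i\in\mathbb Z}$ of some period $\ell$ such that each $\{s_i,s_{i+1}\}$ is a non-edge and $\{s_1,\dots,s_\ell\}=U$. When $U=V$, the word $s_1\cdots s_\ell$ is a $\Gamma$--complete word as used in \cite{DT15,Lev18,Lev22}.

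Define $\gamma$ by $\gamma(0)=1$ and $\gamma(i)=\gamma(i-1)s_i$ for $i\in\mathbb Z$. No swap applies to a word $s_is_{i+1}\cdots s_j$, so $\gamma$ is a periodic geodesic by Theorem~\ref{thm:tits}. The next two results concern this geodesic.

\begin{lemma}\label{lem:cross}
Let $r\ge1$ be an integer. Every path $\alpha$ from $\gamma(-r)$ to $\gamma(r)$ contains edges $e_1,\dots,e_r$, occurring in this order, such that $e_j$ has label $s_j$ and level $j$.
\end{lemma}
\begin{proof}
For $x\in W_\Gamma$, let $\varphi(x)$ be the largest $j\ge0$ such that $s_i\in F_i(x)$ for all $1\le i\le j$. As $\gamma(r)=s_1\cdots s_r$, we have $\varphi(\gamma(r))=r$. As $\gamma(-r)=s_0s_{-1}\cdots s_{1-r}$, we have $F_1(\gamma(-r))=\{s_0\}$, and so $\varphi(\gamma(-r))=0$.

Suppose that $\varphi$ increases along an edge from $x$ to $y$, and put $j=\varphi(x)+1$. Then $s_j\in F_j(y)\setminus F_j(x)$. By Lemma~\ref{lem:levels}(3), the edge has label $s_j$ and level $j$, and $s_j$ commutes with every element of $F_{j+1}(y)$. Hence $s_{j+1}\notin F_{j+1}(y)$, and $\varphi(y)=j$. So $\varphi$ increases by at most one at each step, and we may take $e_j$ to be the edge of $\alpha$ along which $\varphi$ first reaches $j$.
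\end{proof}

\begin{proposition}\label{prop:lower}
Let $C=N(\ell+N+1)$, and let $k\ge1$ be such that $V\notin\Lambda_{k-1}$. Then $\Div^\gamma(r)\ge m^{k+1}$ for all integers $m\ge1$ and $r\ge Ckm$.
\end{proposition}
\begin{proof}
Let $\alpha$ be a path from $\gamma(-r)$ to $\gamma(r)$ that misses the open $r$--ball about $1$. By Lemma~\ref{lem:levels}(1), its vertices have height at least
\[ r/N\ \ge\ km(\ell+N+1)\ \ge\ m\ell+k(Nm+1). \]
Take $e_1,\dots,e_r$ from Lemma~\ref{lem:cross}, and note that $m\ell\le r$. For $1\le j\le m$, let $\beta_j$ be the subpath of $\alpha$ that starts with $e_{(j-1)\ell+1}$ and ends with $e_{j\ell}$. The set $T(\beta_j,m\ell)$ contains $U$, so it is not $(k-1)$--small by Lemma~\ref{lem:small}(3). Theorem~\ref{thm:bound}, with $L=k-1$ and $n=m\ell$, shows that $\beta_j$ has length greater than $m^k$. The subpaths $\beta_1,\dots,\beta_m$ occur one after another along $\alpha$, so $\alpha$ has length greater than $m^{k+1}$.
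\end{proof}

We now let $\Gamma$ be arbitrary again. Letting $m$ grow in Proposition~\ref{prop:lower} gives the polynomial bound, and letting $k$ grow gives the exponential one.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorems~\ref{thm:upper} and~\ref{thm:BD}, $\Div(r)\preceq r^{k+1}$. By \eqref{eq:compare}, every bi-infinite geodesic has divergence $O(r^{k+1})$. It remains to find a periodic one with a matching lower bound.

Since the index is finite, $\Gamma$ contains a wide set, and hence a non-edge $\{s,t\}$. If $k=0$, take the geodesic labeled $\cdots stst\cdots$, whose divergence is at least $2r$. If $k\ge1$, then $\Gamma$ is neither a clique nor wide, and $V\notin\Lambda_{k-1}$. For the geodesic $\gamma$ above, Proposition~\ref{prop:lower} gives
\[ \Div^\gamma(r)\ge\Big\lfloor\frac{r}{Ck}\Big\rfloor^{k+1} \]
for all integers $r\ge Ck$.
\end{proof}

\begin{proposition}\label{prop:infinite}
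If $W_\Gamma$ is infinite and $\Gamma$ has hypergraph index $\infty$, then $2^r\preceq\Div(r)$.
\end{proposition}
\begin{proof}
The hypotheses imply that $\Gamma$ is neither a clique nor wide. If $V$ belongs to no $\Lambda_L$, then Proposition~\ref{prop:lower} with $m=2$ gives $\Div^\gamma(2Ck)\ge2^{k+1}$ for all $k\ge1$, and we conclude by \eqref{eq:compare}.

Suppose instead that $V\in\Lambda_L$ for some $L$. As the index is $\infty$, there is no wide set in $\Gamma$. So $\lk(p)$ is a clique for every non-edge $p$, and the hyperedges of $\Lambda_0$ are the strips $p\star\lk(p)$. The only non-edge in such a strip is $p$, so no merging ever occurs and $\Lambda_L=\Lambda_0$. Thus $V$ is a strip. Then $W_\Gamma\cong D_\infty\times\mathbb Z_2^{N-2}$ has two ends, and its divergence is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume (1). By Theorems~\ref{thm:upper} and~\ref{thm:BD}, $W_\Gamma$ is strongly thick of order at most $k$, and $\Div(r)\preceq r^{k+1}$. Theorem~\ref{thm:C} provides a periodic geodesic of divergence $r^{k+1}$, so $\Div(r)\asymp r^{k+1}$ by \eqref{eq:compare}. This proves (2). By Theorem~\ref{thm:BD}, this divergence rules out any order of strong thickness less than $k$, which proves (3).

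Conversely, assume (2) or (3). Then $W_\Gamma$ is infinite and $\Div(r)\preceq r^{k+1}$, where in case (3) we use Theorem~\ref{thm:BD}. By Proposition~\ref{prop:infinite}, the hypergraph index of $\Gamma$ is a finite number $k'$. By the first paragraph, $W_\Gamma$ has divergence $r^{k'+1}$ and is strongly thick of order $k'$. In either case $k'=k$.
\end{proof}

\end{document}
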